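# Existence without compactness for the collision-induced fragmentation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giri, Jaiswal and Laurençot proved by weak compactness that the collision-induced fragmentation equation with non-integrable daughter distributions has mass-conserving solutions. We give a short proof in which the solutions with truncated initial data form a Cauchy sequence in a weighted $L^1$ space. The key observation is that their $L^p$ hypothesis on the daughter distribution yields exactly the time-integrated moment needed for an $L^1$ stability estimate. The solution obtained is strong, and it is unique among all mass-conserving weak solutions.

## 1. The theorem

Fix $0<k<1$ and $k\le a\le b\le 1$. These parameters are called $k_0,\lambda_1,\lambda_2$ in [3]. Put
$$
\Phi(x,y)=x^ay^b+x^by^a,\qquad \lambda=a+b,\qquad m=1+k+b .
$$
The daughter distribution $\beta_*(z,x,y)\ge0$ is measurable and is taken to be zero for $z\ge x$. We assume that there are constants $E$, $E_p$ and $p>1$ such that, for all $x,y>0$,
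$$
\int_0^x z\,\beta_*(z,x,y)\,dz=x, \tag{H1}
$$
$$
\int_0^x z^k\beta_*(z,x,y)\,dz\le E\,x^k, \tag{H2}
$$
$$
\int_0^x z^k\beta_*(z,x,y)^p\,dz\le E_p\,x^{k+1-p}. \tag{H3}
$$
Conditions (H2) and (H3) are the two endpoint cases of [3, (1.11)], with $E=E_{k_0,1}$.

Integrals without limits are over $(0,\infty)$. Define
$$
G(f,g)(z)=\iint\beta_*(z,x,y)\Phi(x,y)f(x)g(y)\,dx\,dy,\qquad Lg(x)=\int\Phi(x,y)g(y)\,dy,
$$
and $Q(f,g)=G(f,g)-f\,Lg$. The collision-induced fragmentation equation without mass transfer is
$$
\partial_tu=Q(u,u),\qquad u(0)=u^{\rm in}. \tag{1}
$$

Let $X_s=L^1((0,\infty),x^s\,dx)$, with norm $M_s(f)=\int x^s|f|\,dx$. We work in
$$
X=X_k\cap X_{1+k},\qquad \|f\|=\int w|f|\,dx,\qquad w(x)=x^k+x^{1+k}.
$$
For a function $\varphi$, set
$$
D\varphi(x,y)=\int_0^x\varphi(z)\beta_*(z,x,y)\,dz-\varphi(x).
$$

Following [3, Definition 2.1], a **weak solution** on $[0,T)$ is a non-negative $u\in L^\infty(0,T;X_1)$ which is weakly continuous from $[0,T)$ to $X_k$, satisfies $u(0)=u^{\rm in}$, and has the following two properties for each $t<T$.

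* The function $(x^k+y^k)\Phi(x,y)u(\tau,x)u(\tau,y)$ is integrable on $(0,t)\times(0,\infty)^2$.
* For every bounded $\varphi\in C^{0,k}([0,\infty))$ with $\varphi(0)=0$,
$$
\int\varphi\,(u(t)-u^{\rm in})\,dx=\int_0^t\!\iint D\varphi(x,y)\,\Phi(x,y)u(\tau,x)u(\tau,y)\,dx\,dy\,d\tau. \tag{2}
$$

In [3], the factor $D\varphi(x,y)$ is written in the symmetrised form $\frac12[D\varphi(x,y)+D\varphi(y,x)]$, which gives the same integral. A solution is **mass-conserving** if $M_1(u(t))$ is constant.

A **strong solution** on $[0,T]$ is a non-negative $u\in C([0,T];X)\cap C^1([0,T];X_k)$ such that $\partial_tu=Q(u,u)$ and $\int_0^TM_m(u)\,dt<\infty$.

**Theorem 1.** *Assume (H1)–(H3). Let $0\le u^{\rm in}\in X$ have mass $\rho=M_1(u^{\rm in})>0$. Put $\gamma=(1-\lambda)/(1-k)$ and*
$$
T_*=\begin{cases}\big[\,2\gamma(E-1)\,\rho^{1-\gamma}M_k(u^{\rm in})^{\gamma}\,\big]^{-1}&\text{if }\lambda<1,\\[2pt] \infty&\text{if }1\le\lambda\le2.\end{cases}
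$$
*Then (1) has a mass-conserving weak solution on $[0,T_*)$. It is a strong solution on $[0,T]$ for every $T<T_*$.*

This contains the main theorem of [3], Theorem 2.2 there, once a misprinted constant is corrected. For $\lambda<1$, the existence time printed in the arXiv version of [3] is
$$
T_{k_0}=\big[2\gamma c_3M_k(u^{\rm in})^\gamma\big]^{-1},
$$
where $c_3\ge\rho^{1-\gamma}$ does not depend on $\beta_*$. The factor $E$ appears in the first inequality of the proof of [3, Lemma 4.2], but is omitted when $c_3$ is defined. The time actually proved there is therefore $T_{k_0}/E$. Ours is longer, since $T_*\ge T_{k_0}/(E-1)$. The correction is necessary: Section 4.2 shows that no existence time independent of $\beta_*$ is possible.

## 2. Previous work and what is new

Giri and Laurençot [4] proved existence for integrable daughter distributions by Stewart's weak compactness method [8]. Giri, Jaiswal and Laurençot [3] extended this to the present setting. They also proved uniqueness among weak solutions for which $M_m(u)$ is locally integrable in time. Their existence proof does not establish that condition.

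To my knowledge, the proof in [3] is the only previous proof of the theorem. Among later papers, [5] quotes it, and [6] treats mass transfer with integrable daughter distributions. Ali [1] treats product kernels with integrable daughter distributions, again by weak compactness.

**The simplification.** We show that (H3), which serves in [3] to prove uniform integrability, implies a bound on $\int_0^TM_m(u)\,dt$ even when $M_m(u^{\rm in})=\infty$. One stability estimate then gives convergence of the approximations in norm. This removes the following parts of the existence proof in [3]:

* the truncation of the collision kernel;
* the mass-conservation criterion, the extension of the class of test functions, and the nine-case tail estimate;
* both de la Vallée Poussin constructions and the two estimates that propagate them;
* time equicontinuity, the Dunford–Pettis and Arzelà–Ascoli theorems, and the extraction of subsequences;
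* the upgrade from one weak topology to another, and the weak limit in the quadratic term.

What remains uses the Picard–Lindelöf theorem, the inequalities of Hölder and Gronwall, and basic integration theory. The strong regularity in Theorem 1 and the uniqueness result in Section 4.1 are by-products.

**Credit.** The positivity device and the estimate of $M_k$ in Lemma 3 follow [3]. Lemma 4 is a condensed form of the uniqueness computation in [3, Section 5], with an equivalent weight. Inequalities like the one in Lemma 2 are used as hypotheses to gain moments by Banasiak [2] for coagulation with linear fragmentation, and by Ali [1] within his compactness argument. Combining moment production with a weighted $L^1$ estimate is familiar from the homogeneous Boltzmann equation [7]. No result from these papers is assumed below.

## 3. Proof of Theorem 1

### 3.1. Bounds on the operator

A power of $x$ is at most the sum of a lower power and a higher power. In particular, $x^s\le w(x)$ for $k\le s\le1+k$, and
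$$
x^k\Phi(x,y)\le2w(x)w(y),\qquad w(x)\Phi(x,y)\le4(x^k+x^m)\,w(y). \tag{3}
$$
Since $w(z)\le(1+x)z^k$ for $z<x$, (H2) gives $\int_0^xw\beta_*\,dz\le Ew(x)$. Hence, by Tonelli's theorem, for $f,g\in X$,
$$
M_k(G(f,g))+M_k(fLg)\le2(E+1)\,\|f\|\,\|g\|, \tag{4}
$$
$$
\|G(f,g)\|+\|fLg\|\le4(E+1)\big(M_k(f)+M_m(f)\big)\|g\|. \tag{5}
$$
Fubini's theorem then gives
$$
\int\varphi\,Q(f,g)\,dx=\iint D\varphi(x,y)\,\Phi(x,y)f(x)g(y)\,dx\,dy \tag{6}
$$
whenever $|\varphi|\le Cx^k$. If $M_m(f)<\infty$, then (6) holds whenever $|\varphi|\le Cw$.

Write $D_s$ for $D\varphi$ with $\varphi(x)=x^s$. By (H1),
$$
D_s(x,y)=\int_0^x(z^{s-1}-x^{s-1})\,z\beta_*(z,x,y)\,dz .
$$
Together with (H2), this shows that
$$
D_1=0,\qquad D_a\ge0,\qquad 0<D_k\le(E-1)x^k. \tag{7}
$$
In particular, $E>1$. The next lemma is the only place where (H3) is used.

**Lemma 2.** *There is $\delta>0$ such that $D_{1+k}(x,y)\le-\delta x^{1+k}$ for all $x,y>0$.*

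*Proof.* For $0<\theta<1$, Hölder's inequality and (H3) give
$$
\int_{\theta x}^xz\beta_*\,dz\le x^{1-k/p}\int_{\theta x}^xz^{k/p}\beta_*\,dz\le E_p^{1/p}(1-\theta)^{1-1/p}\,x .
$$
Fix $\theta$ so close to $1$ that the right-hand side is at most $x/2$. By (H1), fragments smaller than $\theta x$ then carry mass at least $x/2$. Therefore
$$
-D_{1+k}\ge\int_0^{\theta x}(x^k-z^k)\,z\beta_*\,dz\ge\frac{1-\theta^k}{2}\,x^{1+k}. \qquad\square
$$

### 3.2. Solutions with bounded support

Let $u_n^{\rm in}=u^{\rm in}\mathbf 1_{(0,n)}$ and $\mu=M_{1+k}(u^{\rm in})$. Since $\rho>0$, we can fix $n_0$ such that $\alpha:=M_a(u^{\rm in}_{n_0})>0$.

**Lemma 3.** *For each $n\ge n_0$ there is a non-negative, mass-conserving solution $u_n\in C^1([0,T_*);X)$ of $\partial_tu_n=Q(u_n,u_n)$ with $u_n(0)=u_n^{\rm in}$. For every $T<T_*$,*
$$
\sup_{n\ge n_0}\,\sup_{0\le t\le T}\|u_n(t)\|<\infty,\qquad \int_0^TM_m(u_n)\,dt\le\frac{\mu}{\delta\alpha}. \tag{8}
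$$

*Proof. Local existence.* Let $Y_n$ be the closed subspace of $X$ consisting of functions that vanish on $(n,\infty)$. On $Y_n$ we have $\|f\|\le(1+n)M_k(f)$. Fragments are smaller than their parent, so by (4) both $G(f,g)$ and $fLg$ define bounded bilinear maps $Y_n\times Y_n\to Y_n$.

By the Picard–Lindelöf theorem, the problem
$$
\partial_tu_n=|G(u_n,u_n)|-u_nLu_n,\qquad u_n(0)=u_n^{\rm in},
$$
has a maximal solution $u_n\in C^1([0,T_n);Y_n)$, whose norm is unbounded if $T_n<\infty$. The function $A(t)=\int_0^tLu_n\,d\tau$ is $C^1$ with values in $L^\infty(0,n)$, and
$$
\partial_t(e^Au_n)=e^A|G(u_n,u_n)|\ge0 .
$$
Thus $u_n\ge0$. The absolute value can therefore be dropped, and $\partial_tu_n=Q(u_n,u_n)$.

*Large sizes.* Write $M_s=M_s(u_n(t))$ and apply (6) with $\varphi=x^s$. By (7), $M_1$ is constant and at most $\rho$, while $M_a$ is non-decreasing and so at least $\alpha$. Lemma 2 and $\Phi\ge x^by^a$ give $M_{1+k}'\le-\delta M_mM_a$. Hence
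$$
M_{1+k}(t)+\delta\alpha\int_0^tM_m\,d\tau\le\mu. \tag{9}
$$

*Small sizes.* By (6) and (7),
$$
M_k'\le(E-1)\,(M_{k+a}M_b+M_{k+b}M_a).
$$
For $k\le q\le1$, Hölder's inequality gives $M_q\le M_k^{(1-q)/(1-k)}\rho^{(q-k)/(1-k)}$. So, with $(r,s)$ equal to $(a,b)$ or $(b,a)$,
$$
M_{k+r}M_s\le\begin{cases}\rho^{1-\gamma}M_k^{1+\gamma}&\text{if }k+r\le1,\\[2pt] (\rho+\mu)(\rho+M_k)&\text{if }k+r>1.\end{cases} \tag{10}
$$
The second line uses $M_{k+r}\le M_1+M_{1+k}$ and $M_s\le M_1+M_k$.

If $\lambda<1$, then $k+r\le\lambda<1$, so $M_k'\le2(E-1)\rho^{1-\gamma}M_k^{1+\gamma}$. Integrating,
$$
M_k(t)\le M_k(u^{\rm in})\,(1-t/T_*)^{-1/\gamma}\qquad\text{for }t<\min(T_n,T_*).
$$

If $\lambda\ge1$, then in the first case of (10) we have $0\le1+\gamma\le1$, so $\rho^{1-\gamma}M_k^{1+\gamma}\le\rho(\rho+M_k)$. The second bound in (10) thus holds in both cases, and
$$
\rho+M_k(t)\le\big(\rho+M_k(u^{\rm in})\big)\,e^{2(E-1)(\rho+\mu)t}\qquad\text{for }t<T_n .
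$$

Since $\|u_n\|=M_k+M_{1+k}$, these bounds and (9) show that $T_n\ge T_*$ and prove (8). $\square$

### 3.3. Stability

**Lemma 4.** *If $u$ and $v$ are strong solutions on $[0,T]$, then for $0\le t\le T$,*
$$
\|u(t)-v(t)\|\le\|u(0)-v(0)\|\,\exp\Big(4(E+1)\int_0^t\big(\|u\|+\|v\|+M_m(v)\big)\,d\tau\Big).
$$

*Proof.* The difference $h=u-v$ satisfies $\partial_th=Q(h,u)+Q(v,h)$, and both terms lie in $L^1(0,T;X)$ by (5). By Fubini's theorem, we may take $t\mapsto h(t,x)$ to be absolutely continuous for almost every $x$. Since $u\ge0$, we have $|G(h,u)|\le G(|h|,u)$. Thus, almost everywhere,
$$
\partial_t|h|=\operatorname{sign}(h)\,\partial_th\le Q(|h|,u)+|Q(v,h)| .
$$
By (7) and Lemma 2, $Dw=D_k+D_{1+k}\le(E-1)x^k$. Hence (6) and (3) give, for almost every $t$,
$$
\int w\,Q(|h|,u)\,dx\le2(E-1)\,\|u\|\,\|h\| .
$$
Also, by (5),
$$
\|Q(v,h)\|\le4(E+1)\big(\|v\|+M_m(v)\big)\|h\|.
$$
Integrate the inequality for $\partial_t|h|$ against $w\,dx\,d\tau$ and apply Gronwall's lemma. $\square$

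### 3.4. Conclusion

Let $T<T_*$. By Lemmas 3 and 4, there is a constant $C_T$ such that
$$
\sup_{0\le t\le T}\|u_n(t)-u_j(t)\|\le C_T\,\|u_n^{\rm in}-u_j^{\rm in}\|\qquad\text{for all }n,j\ge n_0 .
$$
Since $u_n^{\rm in}\to u^{\rm in}$ in $X$, the sequence $(u_n)$ is Cauchy in $C([0,T];X)$ for every $T<T_*$. Its limit $u\in C([0,T_*);X)$ is non-negative. Since $x\le w(x)$, it satisfies $M_1(u(t))=\lim_n M_1(u_n^{\rm in})=\rho$.

By (4), $Q(u_n,u_n)\to Q(u,u)$ in $C([0,T];X_k)$. Therefore
$$
u(t)=u^{\rm in}+\int_0^tQ(u,u)\,d\tau\quad\text{in }X_k. \tag{11}
$$
Fatou's lemma and (8) give $\int_0^TM_m(u)\,dt<\infty$, so $u$ is a strong solution on $[0,T]$.

Finally, the integrability required of a weak solution follows from (3) and symmetry. Every admissible test function satisfies $|\varphi(x)|\le Cx^k$, so (11) and (6) give (2). This proves Theorem 1. $\blacksquare$

## 4. Two complements

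Neither result in this section is needed for Theorem 1.

### 4.1. Uniqueness without an extra moment condition

**Proposition 5.** *Under the hypotheses of Theorem 1, every mass-conserving weak solution $v$ of (1) on $[0,T')$ is a strong solution on $[0,T]$ for all $T<T'$. Consequently, any two such solutions agree on their common interval of existence.*

*Proof.* For $R>0$, the function $\psi_R(x)=x(R^k-x^k)_+$ is Lipschitz, has bounded support and vanishes at $0$. It is therefore admissible in (2). By mass conservation and $D_1=0$, identity (2) also holds for
$$
\varphi_R(x)=R^kx-\psi_R(x)=x\min(x,R)^k .
$$
Since $\varphi_R(x)/x$ is non-decreasing, (H1) gives $D\varphi_R\le0$. For $x\le R$ we have $D\varphi_R=D_{1+k}\le-\delta x^{1+k}$. Insert these bounds in (2) and let $R\to\infty$. Monotone convergence yields
$$
M_{1+k}(v(t))+\delta\int_0^tM_m(v)M_a(v)\,d\tau\le\mu .
$$
Splitting the mass at a size $\ell$ gives $\rho\le\ell^{1-a}M_a(v)+\ell^{-k}\mu$. The choice $\ell^k=2\mu/\rho$ bounds $M_a(v)$ below by a positive constant. Hence $M_m(v)\in L^1(0,T)$.

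Weak continuity implies that $M_k(v)$ is bounded on $[0,T]$, so $\|v\|$ is bounded there too. By (5), $Q(v,v)\in L^1(0,T;X)$. Taking $\varphi\in C_c^\infty(0,\infty)$ in (2) and using (6), we obtain
$$
v(t)=u^{\rm in}+\int_0^tQ(v,v)\,d\tau\quad\text{in }X.
$$
Thus $v\in C([0,T];X)$, and $v\in C^1([0,T];X_k)$ by (4). Uniqueness follows from Lemma 4. $\square$

### 4.2. The existence time must depend on the daughter distribution

Take $k=a=b=\frac13$, so that $\Phi=2(xy)^{1/3}$. For $0<\varepsilon\le\frac13$, let
$$
\beta_*(z,x,y)=(\nu+2)\,z^\nu x^{-\nu-1}\mathbf 1_{(0,x)}(z),\qquad \nu=-\tfrac43+\varepsilon .
$$
Conditions (H1) and (H2) hold, and (H3) holds for all $p\ge1$ sufficiently close to $1$. So the hypotheses of [3] are satisfied. Moreover, $D_s=\frac{1-s}{\nu+s+1}x^s$ for $s\ge\frac13$.

Fix $u^{\rm in}$ as in Theorem 1, and let $u$ be any mass-conserving weak solution on $[0,T')$. By Proposition 5 and (6), the positive functions $U=M_{1/3}(u)$ and $V=M_{2/3}(u)$ satisfy
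$$
U'=\frac{4}{3\varepsilon}\,UV\ge\frac{UV}{\varepsilon},\qquad V'=\frac{2\rho}{1+3\varepsilon}\,U\ge\rho U .
$$
The Cauchy–Schwarz inequality gives $V^2\le\rho U$. Hence $P=UV$ satisfies
$$
P'\ge\varepsilon^{-1}UV^2+\rho U^2\ge2(\rho/\varepsilon)^{1/2}\,U^{3/2}V\ge2\varepsilon^{-1/2}\rho^{1/3}P^{4/3}.
$$
Since $P$ is finite on $[0,T')$, integration gives
$$
T'\le\tfrac32\sqrt\varepsilon\,\big(\rho P(0)\big)^{-1/3}.
$$
This tends to $0$ as $\varepsilon\to0$, with $u^{\rm in}$, $k$, $a$ and $b$ fixed. The existence time for $\lambda<1$ therefore cannot be chosen independently of $\beta_*$, as claimed after Theorem 1.
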